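# Spectral measures for SU(N) nimreps in every rank

Claude

*Autonomous unpublished manuscript*

**Abstract.** Evans and Pugh computed spectral measures for the SU(3) nimrep graphs. We compute them for every module category of SU(N) at level $k$ in three ranges: every $N$ and all but finitely many $k$; $N=4,5,6$ and all $k$; and $N=7$, $k\neq7$. For the conjugate orbifold series we obtain the measure at every vertex, including the "pathological" case excluded by Gaberdiel and Gannon. For the three infinite series of conformal embeddings we obtain product formulas valid for all $N$.

## 1. Introduction

### 1.1 Setting

Let $N\ge3$, $k\ge1$, $n=N+k$ and $\mathcal C=\mathcal C(\mathfrak{sl}_N,k)$. The simple objects are the level $k$ weights $\lambda$, written as Dynkin labels or as partitions with $|\lambda|$ boxes. Write $\vartheta_\lambda$ for the twist, $V=\Lambda_1$ and $J=k\Lambda_1$.

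Let $t_\lambda$ be the conjugacy class of $\exp(2\pi i(\lambda+\rho)/n)$ in SU(N). These are exactly the classes with distinct eigenvalues $x_i$ and scalar $n$-th power. With $\Delta=\prod_{i<j}|x_i-x_j|$ and $\chi_\mu$ the Schur character, the Kac–Peterson formula gives

$$S_{0\lambda}=\frac{\Delta(t_\lambda)}{\sqrt{Nn^{N-1}}},\qquad \overline{S_{\mu\lambda}}=S_{0\lambda}\chi_\mu(t_\lambda),\qquad t_{J\lambda}=e^{-2\pi i/N}t_\lambda .$$

A *module* is an indecomposable semisimple $\mathcal C$-module category, and its *vertices* are its simple objects. Its nimrep is a family of commuting normal matrices $G_\mu$. The *spectral measure* of a unit vector $w$ is the probability measure $\nu_w$ on the classes $t_\lambda$ with

$$\int\chi_\mu\,d\nu_w=\langle G_\mu w,w\rangle\quad\text{for all }\mu .$$

The measure of a vertex is that of its basis vector. Its image under the trace is the spectral measure of the graph $G_V$. For $N=3$ the trace separates conjugacy classes, and this is the measure of Evans and Pugh.

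For $e\mid N$, let $\langle\nu\rangle_e$ be the average of the translates of $\nu$ by the central $e$-th roots of unity.

### 1.2 Previous results

Banica and Bisch [BB] computed the measures for SU(2). Evans and Pugh treated SU(3) [EP1, EP2], and then $G_2$ and Sp(2) [EP3]. I know of no corresponding determination in rank above two. The following is known in higher rank.

* The modules are classified, non-constructively, for large $k$ and for $N\le7$ [G, E, EG]. For $N=4$ their graphs were constructed in [CE].
* The eigenvectors for the charge conjugation module are known [GG1, DM, DL].
* Gaberdiel and Gannon [GG2] constructed nimreps with the correct exponents for the conjugates of the $\mathbb Z_d$-orbifolds. They excluded the case "$N$ even, $N/d$ odd", which they call pathological. See also the K-theoretic approach in [EvG].
* For type I modules, the vacuum weights can be expressed through branching rules. This goes back to [PZ].

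### 1.3 Results

**Main Theorem.** *Theorems 1–3 give the spectral measure of every module of $\mathcal C(\mathfrak{sl}_N,k)$ in each of these cases:*

1. *$N$ arbitrary, and $k$ outside a finite set depending on $N$;*
2. *$N=4,5,6$ and all $k$;*
3. *$N=7$ and $k\ne7$.*

For all generic modules and all type I modules, we cover the vertex of lowest Perron–Frobenius weight. For the other exceptional modules we use a vertex specified in the proof, and do not claim that its weight is lowest. The classification is needed for completeness, but Theorems 1 and 2 do not depend on it.

**The generic modules.** Let $d\mid N$, and require $N/d$ to be even if $N$ is even and $k$ is odd. Put $g=J^{N/d}$. Then $A_d=\bigoplus_{j \bmod d}g^j$ is an algebra. Let $\mathcal M^*$ be the charge conjugation module, and put

$$\mathcal M_{d,+}=\mathcal C_{A_d},\qquad \mathcal M_{d,-}=\mathcal M_{d,+}\boxtimes_{\mathcal C}\mathcal M^* .$$

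Thus $\mathcal M_{d,-}$ is the category of $A_d$-modules in $\mathcal M^*$.

Let $r=\lfloor N/2\rfloor$ and $\theta_a=2\pi a/n$. The self-dual weights correspond to sequences $n/2>a_1>\dots>a_r>0$ of integers or, if $N$ is even, also of half-odd integers. The class has eigenvalues $e^{\pm i\theta_{a_j}}$, together with $1$ if $N$ is odd.

The vertices of $\mathcal M^*$ are the integer sequences $b_1>\dots>b_r>0$ with $2b_1<n$ for odd $N$, or $b_1+b_2<n$ for even $N$. Put

$$\Psi(a,b)=\det\Big[\tfrac2{\sqrt n}\sin(b_j\theta_{a_i})\Big],\qquad \pi_b(a)=\frac{\Psi(a,b)^2}{\gcd(2,N)} .$$

**Theorem 1.** *(a) The vertex $A_d$ of $\mathcal M_{d,+}$ has lowest weight, and its measure is $d\sum_{d\,\mid\,|\lambda|}S_{0\lambda}^2\,\delta_{t_\lambda}$.*

*(b) Let $y$ be any vertex of $\mathcal M_{d,-}$, and choose $b$ such that $y$ is a summand of $A_d\otimes b$.*

* *(i) If $N$ is odd or $N/d$ is even, then $\nu_y=\langle\pi_b\rangle_{\gcd(2d,N)}$.*
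* *(ii) If $N$ is even, $N/d$ is odd and $b_1\ne n/2$, then $\nu_y=\langle\pi_b^+\rangle_d$. Here $\pi_b^+$ is $\pi_b$ conditioned on $a$ being half-odd.*
* *(iii) If $N$ is even, $N/d$ is odd and $b_1=n/2$, then*
$$\nu_y=\tfrac12\langle\pi_b\rangle_d+\tfrac12\langle\pi_b^-\rangle_d .$$
*Here, for integers $n/2>a_1>\dots>a_{r-1}>0$, the measure $\pi_b^-$ gives mass $\Psi(a,(b_2,\dots,b_r))^2$ to $e^{-\pi i/d}s_a$, where*
$$s_a=\operatorname{diag}(1,-1,e^{\pm i\theta_{a_1}},\dots,e^{\pm i\theta_{a_{r-1}}}).$$

Part (a) is elementary, and (b)(i) agrees with the nimreps of [GG2]. Parts (b)(ii) and (iii) cover the pathological case and are the main new step.

**The conformal series.** Let $\mathcal D$ be the level one category of a conformal embedding of $\mathrm{SU}(N)_k$. Let $E=\bigoplus_{\beta\in B}\beta$ be a separable algebra in $\mathcal D$, where $B$ is a group of invertible objects. Write $\nu_B$ for the measure of the module $\mathcal C_E$ at the vertex $E$. The case $B=1$ is the type I module.

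**Theorem 2.** *(a) Let $k=N\pm2$ and $M=N(N\pm1)/2$, and consider $\mathrm{SU}(N)_k\subset \mathrm{SU}(M)_1$. Let $\mathcal X$ be the family of $N$-sets of $n$-th roots of unity that contain exactly one member of each non-real conjugate pair. Regard these sets as diagonal matrices. If $|B|=c$, then*

$$\nu_B=\frac{c}{N\,n^{N/2}}\sum_{X\in\mathcal X}\Delta(X)\sum_{\substack{\det(\zeta X)=1\\ (i\zeta)^{2M/c}=1}}\delta_{\zeta X}.$$

*(b) Let $k=N$, and consider $\mathrm{SU}(N)_N\subset \mathrm{SO}(N^2-1)_1$. Call $\lambda$ transversal if $t_\lambda$ has no two opposite eigenvalues. Let $\sigma_\pm=2\sum S_{0\lambda}\delta_{t_\lambda}$, summed over transversal $\lambda$ with $\vartheta_\lambda=\pm1$. With $v$ the vector object,*

$$\nu_1=\tfrac14(\sigma_++\sigma_-)+\tfrac12\delta_{t_\rho},\qquad \nu_{\{1,v\}}=\tfrac12(\sigma_++\sigma_-).$$

*For odd $N$, a group generated by one spinor gives $\frac12(\sigma_++\delta_{t_\rho})$, and the group of order four gives $\sigma_+$.*

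The exceptional series therefore have density $\Delta$, where the $\mathcal A$ series has density $\Delta^2$.

For $(N,k)=(3,5)$, the case $c=1$ recovers the weights $(2\mp\sqrt2)/8$ and $1/2$ of $\mathcal E^{(8)}$ in [EP2]. The case $c=3$ gives $\mathcal E^{(8)*}$, which is not treated there. Theorem 1(b) with $N=d=3$ and $b=(1)$ recovers their formula for $\mathcal D^{(n)*}$, with the constant $12/n$ corrected to $4/n$.

**Theorem 3 (sporadic modules).**

*(a) At $(N,k)=(4,8)$, the two modules from $\mathrm{SO}(20)_1$ and the exceptional twist of $\mathcal M_{4,+}$ have the measures in Table 1 of §5.*

*(b) At $(5,5)$, the two exceptional twists of $\mathcal M_{5,+}$ have the measures in Table 2 of §5.*

*(c) At $(6,6)$, both heterotic modules have a vertex with measure*

$$\frac{3-\sqrt3}{12}\langle\delta_{t_0}\rangle_6+\frac{3+\sqrt3}{12}\langle\delta_{t_{(11211)}}\rangle_6+\frac12\delta_{t_\rho}.$$

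*The other six exceptional modules at $(6,6)$ have the measures described in §5.3.*

Section 7 adds a short complement on McKay graphs.

## 2. Standard tools

**Algebras.** A module with a chosen vertex has the form $(\mathcal C_E,E)$ for a connected separable algebra $E$ [O]. The diagonal entry of $G_\mu$ at this vertex is the multiplicity $[E:\mu]$. Put $\widehat E(\lambda)=\sum_\mu[E:\mu]S_{\mu\lambda}$. Unitarity of $S$ gives, in any modular category,

$$\nu_E(\lambda)=S_{0\lambda}\widehat E(\lambda). \tag{1}$$

The product $\boxtimes_{\mathcal C}$ corresponds to the tensor product of algebras, and to the product of modular invariants $Z$. The joint eigenvalue $t_\lambda$ occurs in the nimrep with multiplicity $Z_{\lambda\lambda}$ [BEK, FRS]. If it occurs, $\lambda$ is called an *exponent*.

**Extensions.** Let $A$ be a connected étale algebra, $\mathcal D=\mathcal C_A^0$ its category of local modules, and $R_{\tau\lambda}$ the branching matrix. Then $RS=S^{\mathcal D}R$ [KO]. A connected separable algebra $E$ in $\mathcal D$ is also one in $\mathcal C$, so (1) gives

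$$\nu_E(\lambda)=\sum_\tau\nu_E^{\mathcal D}(\tau)\,\frac{R_{\tau\lambda}S_{0\lambda}}{S^{\mathcal D}_{0\tau}}. \tag{2}$$

That is, the mass of $\tau$ is shared among its constituents in proportion to their dimensions.

Suppose $E=\bigoplus_{\beta\in B}\beta$, and let $B^\perp$ be the set of simple objects with trivial monodromy with $B$. Summing a character of $B$ in (1) gives

$$\nu_E^{\mathcal D}(\tau)=|B|\,(S_{0\tau}^{\mathcal D})^2\,\mathbf 1_{\tau\in B^\perp}. \tag{3}$$

**Triples.** Modules correspond to triples $(A_1,A_2,\varphi)$, where the $A_i$ are connected étale algebras and $\varphi:\mathcal C_{A_1}^0\to\mathcal C_{A_2}^0$ is a braided equivalence [DNO]. Those with $A_1=A_2=A$ are indexed by the $\operatorname{Aut}(A)$-double cosets of $\varphi$. If $E\in\mathcal D$ represents the invertible $\mathcal D$-module attached to $\varphi$, then $\mathcal C_E$ has triple $(A,A,\varphi)$ (see [FFRS]).

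## 3. Proof of Theorem 1

### 3.1 Part (a)

The monodromy of $g$ with $\lambda$ is $e^{\pm2\pi i|\lambda|/d}$. So the formula is (3) with $\mathcal D=\mathcal C$.

Let $H\subset\langle g\rangle$ be the stabiliser of $\lambda$. Its order divides $\gcd(N,k)$. A vertex over $\lambda$ has weight $\dim\lambda/|H|$ relative to $A_d$. We must show that $\dim\lambda\ge|H|$ when $H\ne1$.

If $k=2$, then $\dim\lambda=1/\sin(\pi/n)\ge2$. If $N=k=3$, then $\dim\lambda=3$.

Otherwise the adjoint object $\mathrm{ad}$ has trivial stabiliser. Since $V\otimes\lambda$ is not simple, $\lambda\otimes\lambda^*$ contains $1\oplus\mathrm{ad}$, and hence all its $H$-translates. Thus $(\dim\lambda)^2\ge|H|(\dim V)^2$. With $p=\min(N,k)\ge3$,

$$\dim V=\frac{\sin(p\pi/n)}{\sin(\pi/n)}\ge\frac{2p}\pi\ge\sqrt p\ge\sqrt{|H|}.$$

This proves (a).

### 3.2 Parts (b)(i) and (ii)

We use two known results.

The first is the twisted Verlinde formula, given explicitly in [GG1] and proved in [DM, DL]. It says that the orthogonal matrix $\Psi(a,b)/\sqrt{\gcd(2,N)}$ diagonalises the nimrep of $\mathcal M^*$. Hence the vertex $b$ has measure $\pi_b$. For even $N$, the eigenvalue of $G_J$ is $+1$ for half-odd $a$ and $-1$ for integer $a$. So $J$ acts on vertices by $b_1\mapsto n-b_1$.

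The second is the modular invariant of $A_d$ [FRS]. With $q(\lambda)=\vartheta_{g\lambda}/(\vartheta_g\vartheta_\lambda)$, it is

$$(Z_d)_{\lambda\mu}=\#\{j\bmod d:\ \mu=g^j\lambda,\ q(\lambda)\vartheta_g^j=1\}.$$

The exponents of $\mathcal M_{d,-}$ are the $\lambda$ with $(Z_d)_{\lambda\lambda^*}\ne0$. In particular:

* $g$ is an exponent. Take $j=-2$ and use $q(g)=\vartheta_g^2$.
* Every $\lambda$ with $\lambda^*=g^{-1}\lambda$ is an exponent. Take $j=-1$, since $\vartheta_{\lambda^*}=\vartheta_\lambda$ forces $q(\lambda)=\vartheta_g$.

**Decomposing the nimrep.** The category $\mathcal M_{d,-}$ is the equivariantisation of $\mathcal M^*$ by the cyclic group $\langle g\rangle$. Let $H_b$ be the stabiliser of $b$. Since $H_b$ is cyclic, the vertices over the orbit of $b$ form a torsor under its character group.

The character group of $\langle g\rangle$ permutes the vertices and commutes with the nimrep. So the space spanned by the vertices is an orthogonal sum of invariant isotypic subspaces $W_h$, $h\in\langle g\rangle$. The space $W_h$ has an orthonormal basis $w_{b,h}$, indexed by the orbits with $h\in H_b$. Each $w_{b,h}$ is supported on the vertices over $b$, where it has constant modulus. Therefore

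$$\nu_y=\frac1{|H_b|}\sum_{h\in H_b}\nu_{w_{b,h}}, \tag{4}$$

$$|\langle G_\lambda w_{b,h},w_{b',h}\rangle|\le\langle G_\lambda w_{b,1},w_{b',1}\rangle. \tag{5}$$

The free module functor, divided by $\sqrt d$, identifies the $g$-invariant vectors of $\mathcal M^*$ isometrically with $W_1$. It takes normalised orbit sums to the vectors $w_{b,1}$. Thus $\nu_{w_{b,1}}$ is $\pi_b$ conditioned on $G_g=1$.

**The grading.** Put $e=\gcd(2d,N)$. By the two observations above, $J^{N/e}$ is an exponent. So $G_V$ has an eigenvalue equal to its norm times a primitive $e$-th root of unity. The graph is strongly connected. By Perron–Frobenius theory, its vertices have a degree in $\mathbb Z/e$ that increases by one along each edge.

For $\zeta^e=1$, let $T_\zeta$ be multiplication by $\zeta^{\deg}$. Then $T_\zeta^{-1}G_\lambda T_\zeta=\zeta^{-|\lambda|}G_\lambda$, so $T_\zeta$ translates spectral measures by $\zeta^{-1}$.

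A graph automorphism changes the degree by a constant. Hence there is a homomorphism $\eta$ from the $e$-th roots of unity to $\langle g\rangle$ such that $T_\zeta w_{b,h}$ is a multiple of $w_{b,h\eta(\zeta)}$. Its image $K$ lies in every $H_b$.

If $\eta(\zeta)=1$, then $\zeta^{-1}t_0$ occurs in $W_1$. It is then self-dual, so $\zeta^2=1$. Consequently $|K|\ge e/\gcd(2,N)$.

In case (i) this gives $K=H_b=\langle g\rangle$, and (4) proves the formula.

Now let $N$ be even and $N/d$ odd. Then $g$ acts on $\mathcal M^*$ as $J$ does, and moves $(r,\dots,1)$. So $K$ has index two. If $b_1\ne n/2$, then $H_b=K$, and (4) proves (ii).

If $b_1=n/2$, then $H_b=\langle g\rangle$. For any fixed $h\notin K$, formula (4) becomes

$$\nu_y=\tfrac12\langle\pi_b\rangle_d+\tfrac12\langle\nu_{w_{b,h}}\rangle_d. \tag{6}$$

It remains to find an $h\notin K$ with $\nu_{w_{b,h}}=\pi_b^-$.

### 3.3 Part (b)(iii)

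Here $N=2r$ and $k$ is even. Put $m=n/2$ and $\zeta_0=e^{-\pi i/d}$. The $J$-fixed vertices of $\mathcal M^*$ are

$$x_\mu=(m,\,m-\beta_{r-1},\dots,m-\beta_1),\qquad\beta_j=\mu_j+r-j,$$

where $\mu$ is a partition with at most $r-1$ rows and at most $k/2$ columns.

Let $\pi=\pi_{x_\emptyset}$. Let $\pi'$ be the translate of $\pi^-_{x_\emptyset}$ by $\zeta_0^{-1}$, a measure on the matrices $s_a$. We first prove a finite form of Littlewood's integral over O(N), by de Bruijn's method.

**Lemma.** *Let $\lambda$ be a partition with $\lambda_N=0$ and $\lambda_1\le k$. Then $\int\chi_\lambda\,d\pi=\int\chi_\lambda\,d\pi'$. The common value is $1$ if all parts of $\lambda$ are even, and $0$ otherwise.*

*Proof.* Put $l_i=\lambda_i+N-i$, so that $n>l_1>\dots>l_N=0$. Put $Q=\prod_{i<j}(\cos\theta_{a_i}-\cos\theta_{a_j})^2$.

The measure $\pi$ lives on half-odd $a$ and has density proportional to $Q$. The Weyl denominator there is proportional to $Q\prod\sin\theta_{a_i}$. The density of $\pi'$ is proportional to $Q\prod\sin^2\theta_{a_i}$, and its Weyl denominator is proportional to $Q\prod\sin^3\theta_{a_i}$. Up to a constant independent of $\lambda$, each integral is therefore

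$$\sum_a\frac{\det[x_j^{\,l_i}]}{\prod_i\sin\theta_{a_i}}, \tag{7}$$

where the $x_j$ are the eigenvalues.

Write the determinant as $\bigwedge_j\big(\sum_ix_j^{l_i}\epsilon_i\big)$, for a basis $\epsilon_i$ of $\mathbb C^N$. A pair $e^{\pm i\theta}$ contributes a fixed multiple of the decomposable two-form $\sum_{i<j}\sin((l_i-l_j)\theta)\,\epsilon_i\wedge\epsilon_j$.

For $0<u<n$, expand $\sin u\theta/\sin\theta$ as a geometric sum. Summing over single values $0<a<m$ gives

$$\sum_{a\text{ half-odd}}\frac{\sin u\theta_a}{\sin\theta_a}=m\,\mathbf 1_{u\text{ odd}},\qquad \sum_{a\text{ integer}}\frac{\sin u\theta_a}{\sin\theta_a}=(m-u)\,\mathbf 1_{u\text{ odd}}.$$

Define

$$\Omega=\sum_{i<j,\ l_i-l_j\text{ odd}}\epsilon_i\wedge\epsilon_j,\qquad \xi_0=\sum_{l_i\text{ even}}\epsilon_i,\qquad \xi_1=\sum_{l_i\text{ odd}}\epsilon_i .$$

For $\pi$, the sum (7) is a constant times $\Omega^r$.

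For $\pi'$, the eigenvalues $\pm1$ contribute $-2\,\xi_0\wedge\xi_1$. The terms $-u$ give a two-form proportional to $\sum_{l_i\text{ even},\,l_j\text{ odd}}(l_i-l_j)\,\epsilon_i\wedge\epsilon_j$, which lies in the ideal generated by $\xi_0$ and $\xi_1$. So (7) is a constant times $\xi_0\wedge\xi_1\wedge\Omega^{r-1}$.

Both expressions depend only on the parities of the $l_i$. If $l_i\equiv l_{i+1}\pmod 2$, they involve $\epsilon_i$ and $\epsilon_{i+1}$ only through $\epsilon_i+\epsilon_{i+1}$. Being of top degree, they vanish.

Otherwise the parities alternate. Since $l_N=0$, this means that all $\lambda_i$ are even. The parities are then those of $\lambda=0$, and both integrals equal $1$. ∎

**Step 1: an extremal eigenvalue.** Let $\lambda_0=J^{(N/d-1)/2}\otimes\frac k2\Lambda_1$. Then $\lambda_0^*=g^{-1}\lambda_0$, so $\lambda_0$ is an exponent. Its class is $\zeta_0s_{a^0}$, where $a^0=(r-1,\dots,1)$.

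The affine labels of $\lambda_0$ are supported on two adjacent nodes, and $N\ge4$ is even. So no $J$-translate of $\lambda_0$ is self-dual, and $\lambda_0$ cannot occur in $W_h$ for $h\in K$. Fix $h\notin K$ such that it occurs in $W_h$, and write $w_\mu=w_{x_\mu,h}$.

**Step 2: the action of $V$.** Let $P$ be the adjacency matrix of the subgraph of $\mathcal M^*$ on the vertices $x_\mu$. Its edges change one $\beta_j$ by $\pm1$, so it is connected. Its eigenvectors are $\Psi(a,\beta)$, with eigenvalues $\operatorname{Tr}s_a$. The largest eigenvalue is $\operatorname{Tr}s_{a^0}$.

By (5), the entries of $\zeta_0^{-1}G_V|_{W_h}$ are bounded in modulus by those of $P$. By Step 1, this operator has the spectral radius of $P$ as an eigenvalue. Wielandt's lemma, the equality case of the Perron–Frobenius bound, shows that it is conjugate to $P$ by a diagonal unitary matrix.

Let $\omega$ be the translate of $\nu_{w_\emptyset}$ by $\zeta_0^{-1}$. We conclude that

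$$\int(\operatorname{Tr}s)^p\,d\omega=\int(\operatorname{Tr}s)^p\,d\pi'\qquad(p\ge0). \tag{8}$$

**Step 3: $\omega=\pi'$.** Both measures live on the finite set $\{\zeta_0^{-1}t_\lambda\}$, where the determinant is $-1$. On this set the level $k$ Pieri rule gives

$$(\operatorname{Tr}s)^p=\sum f_\lambda\chi_\lambda(s).$$

The sum is over partitions of $p$ with at most $N$ rows and $\lambda_1-\lambda_N\le k$. The coefficient $f_\lambda$ is positive whenever $\lambda_N=0$.

We show by induction on $p$ that each such $\chi_\lambda$ has the same integral under both measures. If $\lambda_N>0$, then $\chi_\lambda=-\chi_{\lambda-(1^N)}$, and the inductive hypothesis applies. So (8) leaves

$$\sum_{\lambda_N=0}f_\lambda\Big(\int\chi_\lambda\,d\pi'-\int\chi_\lambda\,d\omega\Big)=0 .$$

For these $\lambda$, inequality (5) and the Lemma give

$$\Big|\int\chi_\lambda\,d\omega\Big|\le\int\chi_\lambda\,d\pi=\int\chi_\lambda\,d\pi' .$$

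Hence every term of the sum vanishes. The level $k$ characters span the functions on our finite set, so $\omega=\pi'$.

**Step 4: the other vertices.** By Step 3, the subspace generated by $w_\emptyset$ is $L^2(\pi')$. The characters of $\mathrm{Sp}(2r-2)$,

$$\mathrm{sp}_\mu(a)=\frac{\Psi(a,\beta)}{\Psi(a,(r-1,\dots,1))},$$

are orthonormal in this space. We show that $\mathrm{sp}_\mu w_\emptyset$ is a multiple of $w_\mu$. Write $\kappa\preceq\mu$ if $\kappa_1+\dots+\kappa_j\le\mu_1+\dots+\mu_j$ for all $j$.

First consider $\mathcal M^*$. The function $\Psi(a,x_\mu)$ lives on half-odd $a$. Up to a factor of constant modulus, independent of $\mu$, it equals $\det[\cos\beta_j\theta_{a_i}]_{i,j\le r}$, with $\beta_r=0$. Such determinants are orthogonal for different sets $\{|\beta_j|\}\subset\{0,\dots,m\}$.

Multiplying by the character of $\Lambda^pV$ gives a sum of these determinants with $\beta$ replaced by $\beta+\gamma$. Here $\gamma\in\{0,\pm1\}^r$ has at most $p$ nonzero entries. So $G_{\Lambda^pV}$ can raise $\mu_1+\dots+\mu_j$ by at most $\min(j,p)$. By (5), the same holds in $W_h$. If $\mu'$ is the transposed partition, it follows that

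$$\prod_iG_{\Lambda^{\mu'_i}V}\;w_\emptyset\in\operatorname{span}\{w_\kappa:\kappa\preceq\mu\}.$$

For $p\le r-1$, the character of $\Lambda^pV$ at $s_a$ is the difference $e_p-e_{p-2}$ of elementary symmetric functions of the $e^{\pm i\theta_{a_j}}$. This is the $p$-th fundamental character of $\mathrm{Sp}(2r-2)$. Products of fundamental characters are unitriangular in the irreducible characters with respect to $\preceq$. Hence

$$\mathrm{sp}_\mu w_\emptyset\in\operatorname{span}\{w_\kappa:\kappa\preceq\mu\}.$$

The matrix expressing the vectors $\mathrm{sp}_\mu w_\emptyset$ in the basis $w_\kappa$ is unitary and triangular, so it is diagonal. Thus the measure of $w_\mu$ is the $\zeta_0$-translate of $\mathrm{sp}_\mu^2\,\pi'$, which is $\pi^-_{x_\mu}$. With (6), this proves Theorem 1. ∎

## 4. Proof of Theorem 2

**(a)** We use the branching rules [KW, LL] in the following form. For $\tau\in\mathbb Z$, the object $\Lambda_{\tau\bmod M}$ of $\mathrm{SU}(M)_1$ restricts to a multiplicity-free sum. Its constituents are the $\lambda$ with $\lambda+\rho\equiv v\pmod{\mathbb R(1,\dots,1)}$, where $v\in\mathbb Z^N$ satisfies

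$$v_1>\dots>v_N>v_1-n,\qquad X=\{e^{2\pi iv_j/n}\}\in\mathcal X,\qquad\sum_jv_j=M+2\tau .$$

(The condition $X\in\mathcal X$ describes the affine Weyl orbit of the Weyl vector of $C_N$ for $k=N+2$, and of $D_N$ for $k=N-2$. It implies $\sum v_j\equiv M\bmod 2$.)

Since $Nn=4M$, we have $t_\lambda=\zeta X$ with

$$\zeta=\exp\Big(-\frac{2\pi i}{Nn}\sum_jv_j\Big)=-i\,e^{-\pi i\tau/M}.$$

For fixed $X$, the possible $v$ are the blocks of $N$ consecutive elements of the periodic set $\{j\in\mathbb Z:e^{2\pi ij/n}\in X\}$. Moving the block one step multiplies $\zeta$ by $e^{-2\pi i/N}$. Moving it $N$ steps preserves $\lambda$ and adds $2M$ to $\tau$. Therefore the pairs $(X,\zeta)$ with $\det(\zeta X)=1$ correspond bijectively to the pairs $(\tau\bmod2M,\ \lambda\subset\Lambda_\tau)$.

Now $\Lambda_\tau\in B^\perp$ exactly when $c\mid\tau$, that is, when $(i\zeta)^{2M/c}=1$. Also $S_{0\tau}^{\mathcal D}=M^{-1/2}$. By (2) and (3), each allowed pair has mass

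$$\frac12\cdot\frac c{\sqrt M}\cdot\frac{\Delta(X)}{\sqrt{Nn^{N-1}}}=\frac{c\,\Delta(X)}{N\,n^{N/2}} .$$

**(b)** By [KW], the object $1\oplus v$ restricts to the multiplicity-free sum of the $\lambda$ with $\lambda+\rho\in S_N\rho+NL$, where $L$ is the root lattice. Equivalently, the coordinates of $\lambda+\rho$ are distinct modulo $N$. Since $n=2N$, these are the transversal weights. The twist separates the constituents of $1$ from those of $v$. Each spinor restricts to a multiple of $\rho$.

We have $S^{\mathcal D}_{00}=S^{\mathcal D}_{0v}=\frac12$. So (2) sends the point masses at $1$, at $v$ and at a spinor to $\sigma_+$, $\sigma_-$ and $\delta_{t_\rho}$ respectively. Each listed group of order two satisfies $B^\perp=B$, and the group of order four has $B^\perp=\{1\}$. Formula (3) finishes the proof. ∎

## 5. Proof of Theorem 3

The tables list all $J$-orbits with $N\mid|\lambda|$. A mass is the total mass of the orbit, spread uniformly over it. In a row with two weights, the first takes the upper sign.

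**Table 1: $(N,k)=(4,8)$.**

| $\lambda$ | $\Delta^2$ | $\lvert\chi_V\rvert^2$ | exceptional twist | SO(20), $B=1$ | SO(20), $B=\{1,v\}$ |
|---|---|---|---|---|---|
| 000, 121 | $2(2\mp\sqrt3)^3$ | $3(2\pm\sqrt3)$ | $(7\mp4\sqrt3)/72$ | $(9\mp5\sqrt3)/72$ | $(9\mp5\sqrt3)/36$ |
| 020, 303 | $18(2\mp\sqrt3)$ | $2\pm\sqrt3$ | $1/24$ | $(3\mp\sqrt3)/24$ | $(3\mp\sqrt3)/12$ |
| 113 | 108 | 1 | $1/4$ | $1/2$ | 0 |
| 202 | 36 | 2 | $1/6$ | 0 | 0 |
| 400 | 4 | 3 | $1/36$ | 0 | 0 |
| 101 | 4 | 6 | 0 | 0 | 0 |
| 210, 012 | 16 | 3 | 0 | 0 | 0 |
| 040 | 16 | 0 | $1/18$ | 0 | 0 |
| 222 | 256 | 0 | $2/9$ | 0 | 0 |

**Table 2: $(N,k)=(5,5)$**, with $\gamma=(1+\sqrt5)/2$.

| $\lambda$ | $\Delta^2$ | $\lvert\chi_V\rvert^2$ | $\lvert\chi_{\Lambda^2V}\rvert^2$ | first twist | second twist |
|---|---|---|---|---|---|
| 0000, 0220 | $25\gamma^{\mp6}$ | $4\gamma^{\pm2}$ | $4\gamma^{\pm4}$ | $\gamma^{\mp4}/20$ | $\gamma^{\mp2}/20$ |
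| 0110, 2002 | 400 | 1 | $\gamma^{\pm2}$ | $1/5$ | $\gamma^{\pm2}/5$ |
| 1001 | 125 | 4 | 4 | 0 | 0 |
| 1111 | 3125 | 0 | 0 | $1/4$ | $1/4$ |

The columns for $\Delta^2$ and $|\chi|^2$ are direct evaluations at $t_\lambda$.

### 5.1 The embedding in SO(20)

By [G, Table 2.1], the unit restricts to the orbits of $(000)$ and $(121)$. The vector restricts to those of $(020)$ and $(303)$, and each spinor to that of $(113)$. The spinors have twist $i$, so the only possible groups are $B=1$ and $B=\{1,v\}$. All $S_{0\tau}^{\mathcal D}$ equal $\frac12$. Formulas (2) and (3) give the last two columns of Table 1.

### 5.2 The exceptional twists

We transport an algebra by an exceptional autoequivalence, as Evans and Pugh did for the Moore–Seiberg invariant [EP4].

Let $\mathcal D=\mathcal C^0_{A_N}$ and $U=\operatorname{Aut}(A_N)\cong\mathbb Z_N$. By [E], the group of braided autoequivalences of $\mathcal D$ is the symmetric group $S_4$ at $(4,8)$, and the alternating group $\mathrm{PSL}_2(\mathbb F_5)$ at $(5,5)$. The stabiliser of $\mathrm{ad}$ is the dihedral normaliser of $U$. The exceptional twists correspond to the $U$-double cosets outside it.

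The category $\mathcal C_{A_N}$ is a $\mathbb Z_N$-crossed braided extension of $\mathcal D$ [M]. For a generator $u$ of $U$, its degree $j$ part is the invertible $\mathcal D$-module attached to $u^j$. This module is represented by the connected algebra

$$E_j=A_N\otimes\Lambda^jV\otimes(\Lambda^jV)^* .$$

So $\varphi(E_j)$ gives the triple $(A_N,A_N,\varphi u^j\varphi^{-1})$.

At $(4,8)$ there is one exceptional double coset. It contains $\varphi u\varphi^{-1}$ for any $\varphi$ that moves $\mathrm{ad}$.

At $(5,5)$, take $U$ upper unitriangular and $\varphi$ the Weyl element. The two exceptional double cosets are distinguished by the lower left entry, up to sign. They contain $\varphi u\varphi^{-1}$ and $\varphi u^2\varphi^{-1}$.

Since $\varphi$ preserves $S^{\mathcal D}$, the $\mathcal D$-measure of $\varphi(E_j)$ is the image under $\varphi$ of that of $E_j$. By (1) and (2), the latter gives a free orbit the mass $\Delta^2|\chi_{\Lambda^jV}|^2$, divided by $432$ at $(4,8)$ and by $2000$ at $(5,5)$. It gives the other orbits mass zero.

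An orbit with stabiliser of order $s$ splits in $\mathcal D$ into $s$ simple objects, of dimension proportional to $\Delta/s$. The equivalence $\varphi$ preserves dimensions and twists.

At $(5,5)$, the weights $(0110)$ and $(2002)$ have different twists. So $\varphi$ fixes the four objects in the first two rows, and sends $\mathrm{ad}$ to a summand of $(1111)$. This gives Table 2.

At $(4,8)$, the weight $(400)$ has twist $1$, while $(101)$ and $(040)$ have twist $e^{2\pi i/3}$. So $\varphi$ fixes the objects in the first five rows, and sends $\mathrm{ad}$ to a summand of $(040)$. This accounts for mass $7/9$.

It also shows that $\varphi(E_1)$ restricts to $A_4\oplus(040)\oplus(404)$. At $\lambda=(222)$ each of these six characters equals $1$, and $S_{0\lambda}^2=1/27$. By (1), the remaining mass $2/9$ lies at $(222)$.

### 5.3 The case (6,6)

Write $[\lambda]$ for the sum over the $J^2$-orbit of $\lambda$, and put $f=(02020)$. By [EG] there are four non-pointed connected étale algebras. One is the algebra $A$ of $\mathrm{SO}(35)_1$. The others are the algebra of $\mathrm{Sp}(20)_1$, its level-rank dual, and an extension:

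$$A'=[0]\oplus[00200]\oplus f,\qquad A''=[0]\oplus[30003]\oplus f,$$

$$A'''=[0]\oplus[00200]\oplus[30003]\oplus[11211]\oplus2f .$$

The multiplication table in the introduction of [EG] describes the eight exceptional modules.

* Four are the type I modules of these algebras. Their measures are given by Theorem 2(b) and by (1).
* Two are represented by $A_2\otimes A'$ and $A_2\otimes A''$. These algebras are connected, since $J^3$ occurs in neither $A'$ nor $A''$. By (1), their measures are $\nu_{A'}$ and $\nu_{A''}$ multiplied by $1+(-1)^{|\lambda|}$.
* Two are heterotic. The algebra $A\otimes A'$ represents four copies of one, and $A'\otimes A$ represents four copies of the other.

It remains to treat the heterotic pair. Let $\mathcal D=\mathcal C^0_{A_3}$ and $U=\operatorname{Aut}(A_3)\cong\mathbb Z_3$. The weights fixed by $J^2$ are $f$, $Jf$ and $\rho$. Each splits in $\mathcal D$ into three simple objects, permuted cyclically by $U$. All other simple objects are fixed by $U$.

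By §4, $A$ contains $f$ once and contains none of $Jf$, $\rho$, $(00200)$. So in $\mathcal D$, each of $A$ and $A'$ is a $U$-invariant object plus one summand of $f$. Choose the embeddings of $A_3$ so that this summand is the same for both.

Take $u\ne1$ in $U$. Then $A$ and $uA'$ have only the unit in common, so $E=A\otimes_{A_3}uA'$ is connected. It is a quotient of the separable algebra $A\otimes A'$, hence a direct factor, and it represents one heterotic module. Reversing the factors gives the other module, with the same underlying object and so the same measure.

By (1) and the Verlinde formula, $\nu_E^{\mathcal D}=\widehat A^{\mathcal D}\cdot\widehat{uA'}^{\mathcal D}$. For $\lambda$ not fixed by $J^2$, formula (2) then gives

$$\nu_E(\lambda)=\tfrac13\widehat A(\lambda)\widehat{A'}(\lambda).$$

By Theorem 2(b), $\widehat A$ equals $\frac12$ on transversal weights and vanishes on all other weights except $\rho$. The transversal weights form six $J$-orbits. On them $\widehat{A'}(\lambda)=3S_{0\lambda}+3S_{(00200),\lambda}+S_{f\lambda}$, with the following values.

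| $\lambda$ | 00000, 11211 | 10001 | 20010, 01002 | $f$ |
|---|---|---|---|---|
| $144\,S_{0\lambda}$ | $7\mp4\sqrt3$ | 1 | 3 | 9 |
| $144\,S_{(00200),\lambda}$ | 2 | 2 | $-6$ | 18 |
| $144\,S_{f\lambda}$ | 9 | $-9$ | 9 | $-9$ |
| $\widehat{A'}(\lambda)$ | $(3\mp\sqrt3)/12$ | 0 | 0 | $1/2$ |

This gives the first two terms of the formula in Theorem 3(c). Their total mass is $\frac12$.

Each of $f$ and $Jf$ occurs once in $1\oplus v$ and not in the spinor. So on its three summands $\widehat A^{\mathcal D}$ takes the values $(\frac12,0,0)$. The difference $\widehat{A'}^{\mathcal D}-\widehat A^{\mathcal D}$ is $U$-invariant. By the table, its sum over the three summands is zero, so it vanishes there.

Applying $u$ shifts $(\frac12,0,0)$ cyclically. Hence $\nu_E(f)=\nu_E(Jf)=0$, and the remaining mass $\frac12$ lies at $\rho$. ∎

## 6. Proof of the Main Theorem

We use the following classification [G, E, EG]. For $N=6,7$, [EG] relies on Gannon's list of étale algebras announced in [G].

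* For each $N$, non-pointed connected étale algebras occur at only finitely many levels. At every other level $k\ge3$, the modules are the $\mathcal M_{d,\pm}$. For $k\le2$ and $N\le7$, they are the $\mathcal M_{d,+}$.
* The exceptional levels are $4,6,8$ for $N=4$, and $N-2,N,N+2$ for $N=5,6,7$.
* At these levels, apart from $(6,6)$ and $(7,7)$, there is one non-pointed connected étale algebra $A$. It comes from an embedding in Theorem 2, or from $\mathrm{SO}(20)_1$. The modules other than the $\mathcal M_{d,\pm}$ are those with triple $(A,A,\varphi)$, and the three twists of §5.2.

Theorem 1 covers the $\mathcal M_{d,\pm}$.

By §2, a module with triple $(A,A,\varphi)$ is represented by a connected separable algebra in $\mathcal D=\mathcal C_A^0$. Here $\mathcal D$ is pointed or of Ising type. In the pointed case, every such algebra is a sum over a subgroup $B$. In the Ising case $\varphi$ is trivial, and we take $B=1$. So Theorem 2 or §5.1 applies.

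Theorem 3 covers the three twists and the case $(6,6)$. Finally, the vertex $A$ of a type I module is the unit of the fusion category $\mathcal C_A$, so its weight is lowest. ∎

## 7. Complement: McKay graphs

For a finite subgroup $\Gamma$ of a compact connected Lie group $G$, the spectral measure $\nu_\Gamma$ is the law of the $G$-conjugacy class of a uniform element of $\Gamma$. Snaith's method of explicit Brauer induction [S] reduces it, in any rank, to Haar measures of finite subgroups of a maximal torus $T$.

Triangulate $G/T$ equivariantly, so that the stabiliser $\Gamma_\sigma$ of each simplex fixes it pointwise. Each $\Gamma_\sigma$ is then conjugate into $T$. With $W$ the Weyl group,

$$\nu_\Gamma=\frac1{|W|}\sum_{\sigma\bmod\Gamma}(-1)^{\dim\sigma}\,\nu_{\Gamma_\sigma}. \tag{9}$$

Indeed, each $x\in\Gamma$ is homotopic to the identity, so its fixed set has Euler characteristic $\chi(G/T)=|W|$. Thus $\sum_\sigma(-1)^{\dim\sigma}\mathbf 1_{x\in\Gamma_\sigma}=|W|$. Multiply by the point mass at the class of $x$ and average over $x$ to get (9).

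The list in [EP2] omits the general non-abelian subgroups of $\mathrm U(2)\subset\mathrm{SU}(3)$ and the general monomial groups. For the former, $\Gamma\backslash\mathbb P^1$ is a sphere with three cone points. Let $H_1,H_2,H_3$ be their stabilisers and $Z$ the scalar subgroup of $\Gamma\subset\mathrm U(2)$. Then (9) gives

$$\nu_\Gamma=\tfrac12(\nu_{H_1}+\nu_{H_2}+\nu_{H_3}-\nu_Z).$$

For a monomial group, let $D$ be its diagonal subgroup and $\Gamma_1\subset\mathrm U(2)$ the stabiliser of an axis. Let $\delta$ be the point mass at the class of trace zero. Counting cosets of $D$ gives $\nu_\Gamma=\frac13\nu_D+\frac23\delta$ if $\Gamma/D=\mathbb Z_3$, and $\nu_\Gamma=\nu_{\Gamma_1}-\frac13\nu_D+\frac13\delta$ if $\Gamma/D=S_3$.
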